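\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{a4wide}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bft}{\mathbf{t}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}

\begin{document}

\title[An Elementary Proof of Explicit Hilbert Irreducibility]{An Elementary Proof of Explicit Hilbert Irreducibility in Function Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
	Bary-Soroker and Entin proved that an irreducible polynomial $f(T_1,\ldots,T_n,X)$ over $\mathbb{F}_q(u)$, of positive degree in $X$, stays irreducible with probability $1-O(dq^{-d/2})$ when the $T_i$ are replaced by random monic polynomials of degree $d$. We give a short, self-contained proof of this theorem and of its uniform version. The proof rests on one dimension count at a single prime, and it treats separable and inseparable polynomials together.
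\end{abstract}

\maketitle

\section{Introduction}

Let $f\in\QQ[T_1,\ldots,T_n,X]$ be irreducible and of positive degree in $X$. By Hilbert's irreducibility theorem, one can give the $T_i$ rational values so that the resulting polynomial in $X$ is irreducible. In fact most values will do. Using the large sieve, S.~D.~Cohen \cite{Cohen} bounded the proportion of exceptions among the integer tuples of size at most $N$ by $O_f(N^{-1/2}\log N)$; see also \cite{BPW}.

Bary-Soroker and Entin \cite[Theorem 1.1]{BSE} established the corresponding bound over a rational function field. Let $\FF_q$ be a finite field of characteristic $p$, and write $M_d$ for the set of the $q^d$ monic polynomials of degree $d\geq1$ in $\FF_q[u]$.

\begin{theorem}[Bary-Soroker--Entin]\label{thm:main}
	Put $K=\FF_q(u)$ and suppose that $f\in K[T_1,\ldots,T_n,X]$ is irreducible with $\deg_Xf\geq1$. The number $H_f(d)$ of $(t_1,\ldots,t_n)\in M_d^n$ for which $f(t_1,\ldots,t_n,X)$ is irreducible over $K$ satisfies
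	\[
		\frac{H_f(d)}{q^{dn}}=1+O_{f,q}(dq^{-d/2}).
	\]
\end{theorem}

The purpose of this note is to prove Theorem~\ref{thm:main} using only Gauss's lemma, symmetric polynomials, resultants and linear algebra.

\begin{remark}
	If the total degree of $f$ is bounded and $\deg_uf=O(d)$, then \cite[Theorem 4.3]{BSE} gives the error term $O(dq^{-d/2+r})$ uniformly in $f$ and $q$. Here $\FF_{q^r}$ is the constant field of the splitting field of $f$. Our proof gives this too, with $r$ replaced by $1$; see Theorem~\ref{thm:uniform}.
\end{remark}

The proof in \cite{BSE} has two parts. For separable $f$ it combines Hsu's large sieve inequality \cite{Hsu}, an explicit Chebotarev theorem, and Noether's theorem on absolute irreducibility modulo primes. For inseparable $f$ it adds a criterion of Uchida \cite{Uchida} and a count of $p$-th power values.

A second route to such theorems is the determinant method of Bombieri--Pila \cite{BP} and Heath-Brown \cite{HB}. Over $\QQ$ it was taken by Schinzel--Zannier \cite{SZ} and Walkowiak \cite{Walkowiak}; for several parameters see \cite{CD,CDHNV}. The closest work to ours is that of Paredes and Sasyk \cite[Theorem 1.1]{PS}, who treat $n=1$ over every global field and, unlike us, remove the logarithmic factor. Their main input is a bound for points on curves from \cite{PSuniform}, which rests on the global determinant method and on effective Noether forms.

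Our argument belongs to the second route, but needs no such input. As usual, we reduce to counting the $t\in M_d$ for which an irreducible equation $g(t,Y)=0$ of degree at least $2$ has a solution $y$. We sort the pairs $(t,y)$ modulo one prime $P$ of degree $e$. For each class we seek a polynomial $G$, linear in $Y$, whose values $G(t,y)$ are divisible by $P^N$ and have degree less than $eN$, so that they vanish. There are about $e^2N^2/d$ free coefficients and about $eN^2/2$ conditions. Thus $G$ exists as soon as $e>d/2$, and it leaves only $O(d)$ values of $t$ in the class.

Two observations keep the proof short. First, the count of conditions requires only that the class be a regular point of the \emph{surface} $g(u,T,Y)=0$. Most classes are regular points whether or not $g$ is separable, so there is no case distinction. Second, the count is unaffected by extra indeterminates in the coefficients of $g$. We may therefore carry $X$ and all but one of the $T_i$ along as constants, and specialize the parameters one at a time.

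The individual tools are known. Using one auxiliary polynomial for each residue class is Heath-Brown's idea \cite{HB}, and counting conditions through the powers of a maximal ideal follows Salberger \cite{Salberger}. Forcing a value to vanish by making it small and highly divisible is the method of Coppersmith and of Guruswami--Sudan; see \cite{CH}. Lemma~\ref{lem:factors} is a form of the classical reduction from factors to roots, for which see e.g.\ \cite[\S4]{PS}.

\section{Set-up and preliminaries}

Throughout, $\bfT=(T_1,\ldots,T_n)$, $\bft=(t_1,\ldots,t_n)$, and a \emph{prime} is a monic irreducible element of $\FF_q[u]$. We fix $d\geq1$ and put
\[
	e=\lfloor d/2\rfloor+1,\qquad\text{so that}\qquad e\leq d\quad\text{and}\quad d+1\leq 2e.
\]
The first two lemmas are standard.

\begin{lemma}\label{lem:primes}
	The product of all primes of degree $e$ has degree at least $q^e/2$.
\end{lemma}

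\begin{proof}
	Its roots are the elements of $\FF_{q^e}$ that lie in no proper subfield. The proper subfields contain at most $\sum_{1\leq j\leq e/2}q^j$ elements. This sum is $0$ for $e=1$, is $q$ for $e=2,3$, and is less than $2q^{e/2}$ for $e\geq4$. In each case it is at most $q^e/2$.
\end{proof}

\begin{lemma}\label{lem:resultant}
	Let $S$ be a polynomial ring over a field. Let $g\in S[Y]$ be irreducible over the fraction field of $S$, and let $G\in S[Y]$ be nonzero with $\deg_YG<\deg_Yg$. Then the ideal $(g,G)$ contains a nonzero $\Delta\in S$ such that, for each variable $v$ of $S$,
	\[
		\deg_v\Delta\leq\deg_YG\cdot\deg_vg+\deg_Yg\cdot\deg_vG.
	\]
\end{lemma}

\begin{proof}
	Take the resultant of $g$ and $G$ with respect to $Y$. It is nonzero because they are coprime over the fraction field, and the bound is read off the Sylvester determinant.
\end{proof}

Next we turn factors into roots. Let $S$ be a unique factorization domain with fraction field $F$. For a monic $h\in S[X]$ of degree $m\geq1$, with roots $x_1,\ldots,x_m\in\overline F$ listed with multiplicity, set
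\[
	\Phi_h(X,Y)=\prod_{\emptyset\neq I\subsetneq\{1,\ldots,m\}}\Big(Y-\prod_{i\in I}(X-x_i)\Big).
\]
This expression is symmetric in the $x_i$. Hence it is given by a polynomial over $\ZZ$, depending only on $m$, in $X$, $Y$ and the coefficients of $h$. In particular $\Phi_h\in S[X,Y]$, and forming $\Phi_h$ commutes with specializing the coefficients of $h$.

\begin{lemma}\label{lem:factors}
	The polynomial $h$ is irreducible over $F$ if and only if $\Phi_h$, as a polynomial in $Y$, has no root in $S[X]$.
\end{lemma}

\begin{proof}
	The roots of $\Phi_h$ in $\overline F[X]$ are the monic divisors of $h$ other than $1$ and $h$. By Gauss's lemma, such a divisor lies in $F[X]$ if and only if it lies in $S[X]$.
\end{proof}

\section{Polynomials without roots}

In this section we specialize a single parameter $T$. Let $\bfZ$ be a finite tuple of further variables, and put
\[
	R=\FF_q[u,\bfZ],\qquad k=\FF_q(\bfZ),\qquad B=k[u,T,Y].
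\]
Let $D$ be a positive integer and let $g\in R[T,Y]$ be monic in $Y$, with
\begin{equation}\label{eq:size}
	\deg_Tg\leq D,\qquad\deg_Yg\leq D,\qquad\deg_ug\leq Dd.
\end{equation}
By a \emph{solution} we mean a pair $(t,y)\in M_d\times R$ with $g(t,y)=0$. The coefficients of $g(t,Y)$ have degree at most $2Dd$ in $u$. Hence every solution satisfies
\begin{equation}\label{eq:root}
	\deg_uy\leq2Dd,
\end{equation}
since otherwise the highest power of $y$ in $g(t,y)$ could not be cancelled.

Let $P$ be a prime of degree $e$, to be chosen later. By Gauss's lemma, $P$ is irreducible in $k[u]$, and it divides an element of $R$ in $k[u]$ only if it does so in $R$. The \emph{reduction} of a solution $(t,y)$ is the ideal
\[
	\fm=(P,\,T-t,\,Y-y)\subseteq B.
\]
It contains $g$ and depends only on $t$ and $y$ modulo $P$. The quotient $\kappa=B/\fm=k[u]/(P)$ is a field of degree $e$ over $k$.

\begin{lemma}\label{lem:auxiliary}
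	Let $\fm$ be the reduction of a solution and assume that $g\notin\fm^2$. Then there is a nonzero $G\in B$, with $\deg_YG\leq1$ and $\deg_TG<16De$, that vanishes at every solution with reduction $\fm$.
\end{lemma}

\begin{proof}
	Put $c=4D$, $\ell=4ce$ and $N=c(4d+1)$. Let $\fn$ be the image of $\fm$ in $A=B/(g)$. The $\kappa$-vector space $\fm/\fm^2$ is spanned by three elements, and $\fn/\fn^2$ is its quotient by the nonzero class of $g$. So $\fn/\fn^2$ is spanned by two elements, and $\fn^j/\fn^{j+1}$ is spanned by the $j+1$ monomials of degree $j$ in them. Summing over $0\leq j<N$ and using $d+1\leq2e$, we get
	\[
		\dim_kA/\fn^N\leq\frac{eN(N+1)}2\leq\frac{ec^2(4d+1)(4d+2)}2<8ec^2d(d+1)\leq d\ell^2.
	\]
	On the other hand, the number of monomials
	\[
		u^iT^j\quad\text{and}\quad u^iT^jY\qquad\text{with}\quad i+dj<d\ell
	\]
	is $2\sum_{j=0}^{\ell-1}d(\ell-j)=d\ell(\ell+1)$. Hence some nontrivial $k$-linear combination $G$ of them vanishes in $A/\fn^N$, that is, $G\in(g)+\fm^N$. Note that $\deg_TG<\ell=16De$.

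	Let $(t,y)$ be a solution with reduction $\fm$. Evaluation at $(t,y)$ sends $g$ to $0$ and $\fm$ into $Pk[u]$, so $P^N$ divides $G(t,y)$ in $k[u]$. But by \eqref{eq:root},
	\[
		\deg_uG(t,y)<d\ell+2Dd<d\ell+ce=eN=\deg_uP^N.
	\]
	Therefore $G(t,y)=0$.
\end{proof}

\begin{proposition}\label{prop:roots}
	Assume that $g$ is irreducible in $R[T,Y]$ and that $\deg_Yg\geq2$. Then $g(t,Y)$ has a root in $R$ for at most $18D^3dq^e$ elements $t\in M_d$.
\end{proposition}

\begin{proof}
	By Gauss's lemma, $g$ is irreducible over $k(u,T)$, which is the fraction field of both $R[T]$ and $k[u,T]$. We will use Lemma~\ref{lem:resultant} once over each of these rings.

	We first choose $P$. Since $\FF_q$ is perfect and $g$ is not a $p$-th power, we have $\partial g\neq0$ for the partial derivative $\partial$ with respect to one of the variables $u,\bfZ,T,Y$. Whichever variable it is, $\deg_Y\partial g<\deg_Yg$, because $g$ is monic in $Y$. So Lemma~\ref{lem:resultant} gives a nonzero $\Delta\in R[T]$ with
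	\[
		\Delta\in(g,\partial g),\qquad\deg_T\Delta\leq2D^2,\qquad\deg_u\Delta\leq2D^2d.
	\]
	If every prime of degree $e$ divides $\Delta$, then $q^e\leq4D^2d$ by Lemma~\ref{lem:primes}. In this case $\#M_d<q^{2e}\leq4D^2dq^e$ and there is nothing to prove. Otherwise we take for $P$ a prime of degree $e$ that does not divide $\Delta$.

	Modulo $P$, the polynomial $\Delta$ has at most $2D^2$ roots in $\kappa$. Each class of $\FF_q[u]/(P)$ contains $q^{d-e}\leq q^e$ elements of $M_d$. Hence $P\mid\Delta(t)$ for at most $2D^2q^e$ elements $t\in M_d$.

	Now consider the solutions $(t,y)$ with $P\nmid\Delta(t)$. They have at most $Dq^e$ reductions: there are $q^e$ choices for $t$ modulo $P$, and then $y$ modulo $P$ is a root in $\kappa$ of a given monic polynomial of degree at most $D$. Let $\fm$ be the reduction of such a solution. If $g\in\fm^2$, then $\partial g\in\fm$ by the Leibniz rule, as $\partial$ extends to a derivation of $B$. This gives $\Delta\in\fm$ and so $P\mid\Delta(t)$, a contradiction.

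	Thus $g\notin\fm^2$, and Lemma~\ref{lem:auxiliary} provides a polynomial $G$ with $\deg_YG\leq1<\deg_Yg$. By Lemma~\ref{lem:resultant}, the ideal $(g,G)$ contains a nonzero element of $k[u,T]$ whose degree in $T$ is at most $D+D(16De-1)=16D^2e$. This element vanishes at $T=t$ for every solution $(t,y)$ with reduction $\fm$, so $\fm$ accounts for at most $16D^2e$ values of $t$. Altogether, the number of $t$ is at most
	\[
		2D^2q^e+Dq^e\cdot16D^2e\leq18D^3dq^e.\qedhere
	\]
\end{proof}

\begin{corollary}\label{cor:roots}
	Let $g\in R[T,Y]$ be monic in $Y$ and satisfy \eqref{eq:size}. If $g$ has no root in $R[T]$, then $g(t,Y)$ has a root in $R$ for at most $18D^4dq^e$ elements $t\in M_d$.
\end{corollary}

\begin{proof}
	Write $g$ as a product of at most $D$ irreducible polynomials that are monic in $Y$. Each of them satisfies \eqref{eq:size} and has degree at least $2$ in $Y$. Apply Proposition~\ref{prop:roots} to each.
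\end{proof}

\section{Irreducible polynomials}

We now specialize $T_1,\ldots,T_n$ in turn. Theorem~\ref{thm:main} follows from the next statement on clearing the denominators of $f$ and taking $\lambda=\deg_uf$.

\begin{theorem}\label{thm:uniform}
	Let $f\in\FF_q[u,\bfT,X]$ be irreducible in $K[\bfT,X]$, with $\deg_Xf\geq1$. Suppose that $f$ has total degree at most $\delta$ in $\bfT,X$ and that $\deg_uf\leq\lambda d$. Then
	\[
		0\leq1-\frac{H_f(d)}{q^{dn}}\leq Cndq^{1-\lceil d/2\rceil},
	\]
	where $C$ depends only on $\delta$ and $\lambda$.
\end{theorem}

\begin{proof}
	Let $m=\deg_Xf$ and let $b\in\FF_q[u,\bfT]$ be the coefficient of $X^m$ in $f$. The polynomial
	\[
		h=b^{m-1}f(\bfT,X/b)\in\FF_q[u,\bfT][X]
	\]
	is monic in $X$, and it is irreducible over $K(\bfT)$ because $f$ is. Put $\Phi=\Phi_h\in\FF_q[u,\bfT,X,Y]$. It is monic in $Y$, and it is given by a polynomial depending only on $m$ in $X$, $Y$ and the coefficients of the powers of $X$ in $f$. So its total degree in $\bfT,Y$ is $O_\delta(1)$ and its degree in $u$ is $O_\delta(\lambda d)$.

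	For $0\leq j\leq n$ and $(t_1,\ldots,t_j)\in M_d^j$, let $b_j$ and $\Phi_j$ be the results of substituting $T_1=t_1,\ldots,T_j=t_j$ in $b$ and $\Phi$. This raises the degree of $\Phi$ in $u$ by at most $d\deg_\bfT\Phi$. Hence there is an integer $D=D(\delta,\lambda)\geq1$ such that every $\Phi_j$ has total degree at most $D$ in $\bfT,Y$ and degree at most $Dd$ in $u$. Call $(t_1,\ldots,t_j)$ \emph{good} if
	\begin{enumerate}
		\item $b_j\neq0$, and
		\item $\Phi_j$, as a polynomial in $Y$, has no root in $\FF_q[u,T_{j+1},\ldots,T_n,X]$.
	\end{enumerate}

	The empty tuple is good by Lemma~\ref{lem:factors}. Suppose that $(t_1,\ldots,t_{j-1})$ is good, and append $t_j\in M_d$. Condition (1) fails for at most $\delta$ choices of $t_j$. Condition (2) fails for at most $18D^4dq^e$ choices, by Corollary~\ref{cor:roots} with
	\[
		g=\Phi_{j-1},\qquad T=T_j,\qquad\bfZ=(T_{j+1},\ldots,T_n,X).
	\]
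	Summing over the first index $j$ at which a condition fails, we see that the proportion of $\bft\in M_d^n$ that are not good is at most
	\[
		n(\delta+18D^4dq^e)q^{-d}\leq(\delta+18D^4)\,ndq^{1-\lceil d/2\rceil}.
	\]

	Finally, let $\bft\in M_d^n$ be good. Then $\Phi_{h(\bft,X)}=\Phi_n$ has no root in $\FF_q[u,X]$, so $h(\bft,X)$ is irreducible over $K$ by Lemma~\ref{lem:factors}. Since $b(\bft)\neq0$, the polynomial $f(\bft,X)=b(\bft)^{1-m}h(\bft,b(\bft)X)$ is irreducible as well.
\end{proof}

\begin{remark}
	For odd $d$, the power of $q$ in Theorem~\ref{thm:uniform} cannot be lowered. Indeed, $X^2-T+u^d$ becomes reducible at $t=u^d+y^2\in M_d$ whenever $y\in\FF_q[u]$ has degree less than $e$. This gives at least $q^e/2$ values of $t$.
\end{remark}

\end{document}
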